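\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\renewcommand{\thesubsection}{\arabic{section}\alph{subsection}}
\renewcommand{\subsection}[1]{\par\medskip\noindent\refstepcounter{subsection}{\bf (\thesubsection) #1.}}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Flux}{\mathit{Flux}}
\newcommand{\Rel}{\mathit{Rel}}
\newcommand{\Ham}{\mathit{Ham}}
\newcommand{\Symp}{\mathit{Symp}}
\newcommand{\id}{\mathit{id}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{addendum}[lemma]{Addendum}

\begin{document}

\title{\bf The flux conjecture\\ in the presence of singularities}
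\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We prove the flux conjecture for all closed symplectic orbifolds. We also show that it fails for compact symplectic manifolds with boundary, and for closed ones with a single conical singularity.
\end{abstract}

\section*{Introduction}

{\bf Motivation.}
A loop $\phi = (\phi_t)$ of symplectic automorphisms of $(X,\omega)$, generated by vector fields $Z_t$, has a flux
\[
\Flux(\phi) = \int_0^1 [\iota_{Z_t}\omega]\, dt \in H^1(X;\bR).
\]
These classes form the flux group $\Gamma(X)$. The identity component of the symplectic automorphism group, divided by its Hamiltonian subgroup, is $H^1(X;\bR)/\Gamma(X)$ \cite{banyaga}. The flux conjecture says that $\Gamma(X)$ is discrete, or equivalently that the Hamiltonian subgroup is $C^1$-closed. For closed manifolds, many cases were established by Lalonde, McDuff and Polterovich \cite{lmp98,lmp99}, and the general one by Ono \cite{ono}, using Floer-Novikov cohomology. However, basic operations such as symplectic reduction do not stay within the class of manifolds, and one is led to ask:
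\begin{quote}\it
Does the flux group remain discrete if $X$ is allowed to have singular points?
\end{quote}
If $[\omega]$ is rational, the answer is yes for elementary reasons, so the issue is what happens when the periods of $\omega$ are dense. We will see that this depends on the kind of singularity.

{\bf Orbifolds.}
For quotient singularities, the question comes up in Boyer's study of contactomorphism groups \cite[Section 5]{boyer}, where the case of a rational symplectic class is treated. Our main result (Theorem \ref{th:orbifold}) has no assumption on the class, the dimension, or the isotropy groups:
\begin{quote}\it
The flux group of every closed symplectic orbifold is discrete.
\end{quote}
The same argument extends the rigidity theorem of \cite{lmp99,mcduff00} to orbifolds: a loop with zero flux acts trivially on cohomology (Addendum \ref{th:rigidity}).

One could approach such statements through holomorphic curves in orbifolds (compare \cite{tseng-wang}). Instead, we reduce them to the smooth case. It would not be enough to resolve the singularities of $X$, since a symplectic resolution depends on choices, and automorphisms need not lift to it. We therefore encode finitely many loops in a single fibration, and modify that fibration as a whole. Passing to a bundle of flags turns the fibre into the quotient of a manifold by a torus. Niederkr\"uger and Pasquotto \cite{np} showed that such quotients can be desingularized by symplectic cuts \cite{lerman}, and we carry out a version of their procedure in families. In the end, the fibre is a closed manifold of larger dimension than $X$. What survives of the original loops is the space of real linear relations between their fluxes, and discreteness can be read off from that.

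{\bf The examples.}
For more general singularities, it is natural to look at loops supported away from them. This is the flux problem for an open manifold $M$, where the relevant group is $\Gamma_c(M) \subset H^1_c(M;\bR)$. Without any control over the symplectic form at infinity, it is known that this group need not be discrete \cite{mcduff84}. In \cite[footnote 12]{mcduff10}, McDuff suggests that one may have to require the form to extend to a compact manifold with boundary, in order to have a chance of discreteness. The problem was raised again by Edtmair \cite[Section 2.1]{edtmair}, who asks whether the compactly supported Hamiltonian group is locally contractible in the subspace topology. We show (Theorem \ref{th:boundary}):
\begin{quote}\it
In each even dimension $\geq 4$, every finitely generated subgroup of $\bR$ is the flux group of the interior of a compact symplectic manifold whose boundary is a sphere.
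\end{quote}
In dimensions $\geq 6$ the boundary can be made concave, and then the example becomes a closed manifold with one conical singularity in the sense of \cite{em}. If the subgroup is dense, the Hamiltonian group is neither closed nor locally connected (Corollary \ref{th:not-closed}). The loops are obtained by moving a small ball around two-spheres. That device has been used before to construct Hamiltonian loops on blowups \cite{kedra,mcduff10}. Related compactly supported loops, with nonzero Calabi invariant, appear in \cite{mcduff10,kislev}.

{\bf Structure of the paper.}
Section \ref{sec:flux} recasts discreteness in a form which can be compared between different spaces. Section \ref{sec:orbifolds} deals with orbifolds. Its core is the cutting construction in Section \ref{subsec:cut}, and Ono's theorem enters only through Lemma \ref{th:free}. The examples are in Section \ref{sec:punctures}, which can be read directly after Section \ref{subsec:loops}.

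\section{Flux and fibrations\label{sec:flux}}

This section is elementary, and its point of view is that of \cite{lmp99}. Cohomology is taken with real coefficients. Orbifolds are effective (this is no restriction, since a finite group which acts trivially does not affect forms or vector fields). The homology and cohomology of an orbifold are those of the underlying space. The cohomology can be computed by differential forms, and satisfies Poincar\'e duality in the closed oriented case \cite{satake}.

\subsection{Loops\label{subsec:loops}}
Let $X$ be a symplectic manifold or orbifold. A {\em symplectic loop} is the flow $(\phi_t)$ of a smooth one-periodic family $Z_t$ of symplectic vector fields, such that $\phi_1 = \id$. If $X$ is not compact, we ask that all the $Z_t$ be supported in one compact set. The flux then lies in $H^1_c(X)$, and the resulting group is denoted by $\Gamma_c(X)$. If we consider the loop as a map $\phi: S^1 \times X \rightarrow X$, with $S^1 = \bR/\bZ$, then
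\begin{equation} \label{eq:pullback}
\phi^*\omega = \omega + dt \wedge \phi_t^*(\iota_{Z_t}\omega).
\end{equation}
Let $\gamma$ be a closed path, or a path whose endpoints lie outside the support of the loop. Its {\em trace} $(t,r) \mapsto \phi_t(\gamma(r))$ is a torus in the first case, and a sphere in the second. By \eqref{eq:pullback},
\begin{equation} \label{eq:trace}
\langle \Flux(\phi),\gamma \rangle = \langle [\omega], \text{trace of $\gamma$} \rangle.
\end{equation}

\begin{lemma} \label{th:fg}
The flux group of a closed symplectic orbifold is finitely generated.
\end{lemma}

\begin{proof}
The underlying space is a compact polyhedron. Hence $H_1(X;\bZ)$ is finitely generated, and so is the period group $\Pi = \langle [\omega], H_2(X;\bZ) \rangle$. By \eqref{eq:trace}, $\Gamma(X) \subset \mathit{Hom}(H_1(X;\bZ),\Pi)$.
\end{proof}

Given elements $a_1,\dots,a_k$ of a real vector space, write
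\begin{equation}
\Rel(a_1,\dots,a_k) = \{ r \in \bR^k \,:\, r_1a_1 + \cdots + r_ka_k = 0\}.
\end{equation}
Call a linear subspace of $\bR^k$ {\em rational} if it is spanned by vectors in $\bQ^k$.

\begin{lemma} \label{th:criterion}
A finitely generated subgroup $\Gamma$ of a finite-dimensional real vector space is discrete if and only if $\Rel(a_1,\dots,a_k)$ is rational for all $k$ and all $a_1,\dots,a_k \in \Gamma$.
\end{lemma}

\begin{proof}
$\Gamma$ is discrete exactly if a $\bZ$-basis of it is linearly independent over $\bR$. If that holds, each space of relations is the kernel of an integer matrix. Conversely, the space of relations between the elements of a $\bZ$-basis contains no nonzero rational vector, so if it is rational, it vanishes.
\end{proof}

\subsection{Fibre bundles}
Let $E \rightarrow B$ be a locally trivial bundle of topological spaces, with fibre $E_*$ over a base point. Take a map $f: (D^2,\partial D^2) \rightarrow (B,*)$, and identify $\partial D^2 = S^1$. Choose a trivialization of $f^*E$, written as a map $\Psi: D^2 \times E_* \rightarrow E$ over $f$, which is the identity over the point $0 \in S^1$. It restricts to $\psi: S^1 \times E_* \rightarrow E_*$. Define
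\begin{equation}
\partial_f: H^*(E_*) \longrightarrow H^{*-1}(E_*), \qquad \psi^*a = 1 \times a + [dt] \times \partial_f a.
\end{equation}
If $\psi$ happens to be a symplectic loop, then $\partial_f[\omega] = \Flux(\psi)$ by \eqref{eq:pullback}.

\begin{lemma} \label{th:natural}
$\partial_f$ is independent of $\Psi$, and commutes with pullback by any continuous map $j: E' \rightarrow E$ of bundles over $B$. It vanishes on the image of $H^*(E) \rightarrow H^*(E_*)$.
\end{lemma}

\begin{proof}
Write $j(\Psi'(z,x)) = \Psi(z,j_z(x))$, where $j_z: E'_* \rightarrow E_*$ is a family of maps parametrized by $z \in D^2$. For $z = 0 \in S^1$, it is the restriction of $j$. Contracting $D^2$ to that point gives a homotopy between $j \circ \psi'$ and $\psi \circ (\id \times j)$. This proves naturality, and for $j = \id$, independence of the trivialization. The last statement holds because $\Psi$ extends $\psi$ over $D^2 \times E_*$.
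\end{proof}

\section{Orbifolds\label{sec:orbifolds}}

We will present orbifolds as quotients of manifolds by compact groups, and work upstairs throughout. Recall that a differential form is {\em basic} if it is invariant, and its contraction with any vector tangent to an orbit is zero. If all stabilizers are finite, the basic forms are the forms on the quotient orbifold, hence compute its cohomology.

\subsection{Families}
Fix a closed connected manifold $B$ with a base point, and smooth maps $f_1,\dots,f_k: (D^2,\partial D^2) \rightarrow (B,*)$. Given a submersion $\pi: P \rightarrow B$, a {\em fibrewise form} is a smooth family of differential forms on the fibres $P_b$. For such forms, $d$ means the exterior derivative along the fibres. They have Lie derivatives with respect to any vector field on $P$ which lifts one on $B$.

\begin{definition} \label{th:family}
Let $G$ be a compact connected Lie group. A {\em $G$-family} consists of a closed manifold $P$, a submersion $\pi: P \rightarrow B$ with connected fibres, an effective action of $G$ which preserves each fibre and has finite stabilizers, and a closed $G$-invariant fibrewise two-form $\sigma$. We require that:
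\begin{itemize}
\item[(i)] the kernel of $\sigma$ at each point is the tangent space to the orbit;
\item[(ii)] every vector field on $B$ has a $G$-invariant lift $v$ such that $L_v\sigma = 0$.
\end{itemize}
\end{definition}

We call $v$ as in (ii) a {\em symplectic lift}. By composing the flows of symplectic lifts of coordinate vector fields, one gets local trivializations of $P$ which respect both the group action and $\sigma$. In particular, $P/G \rightarrow B$ is a locally trivial bundle. Its fibre carries the class $[\sigma] \in H^2(P_*/G)$, and we set
\begin{equation}
\Flux_i(P,G) = \partial_{f_i}[\sigma] \in H^1(P_*/G).
\end{equation}
Write $\Rel(P,G) \subset \bR^k$ for the space of relations between these $k$ classes.

\begin{lemma} \label{th:free}
If $G$ acts freely, $\Rel(P,G)$ is rational.
\end{lemma}

\begin{proof}
In this case, $P/G \rightarrow B$ is a locally trivial symplectic fibration whose fibre is a closed manifold. Its pullback by $f_i$ has a smooth symplectic trivialization, and the boundary values of that form a symplectic loop. Hence $\Flux_i(P,G) \in \Gamma(P_*/G)$. The flux group of a closed symplectic manifold is discrete \cite{ono}, so Lemma \ref{th:criterion} applies.
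\end{proof}

\begin{lemma} \label{th:frames}
Let $\phi_1,\dots,\phi_k$ be symplectic loops on a closed connected symplectic orbifold $X$ of dimension $2n$. For suitable $B$ and $f_i$, there is a $U(n)$-family with $P_*/U(n) = X$ and $\Flux_i(P,U(n)) = \Flux(\phi_i)$.
\end{lemma}

\begin{proof}
Let $B$ be the connected sum of $k$ copies of $S^2 \times S^2$. It contains disjoint subsets $B_i = D^2 \times S^2$, one in each summand. Let $B_0$ be the closure of their complement, and take the base point there. Glue $B_i \times X$ to $B_0 \times X$ by
\begin{equation}
(t,y,x) \longmapsto (t,y,\phi_{i,t}(x)), \qquad (t,y) \in S^1 \times S^2.
\end{equation}
This gives an orbifold $E$, which is a locally trivial symplectic fibration over $B$. The circle $S^1 \times \{y\} \subset \partial B_i$ bounds a disc in $B_0$. Hence, we can choose $f_i$ so that it identifies a smaller concentric disc with $D^2 \times \{y\} \subset B_i$, and maps the remaining annulus to $B_0$. Trivialize $f_i^*E$ by using the identity over the smaller disc, and $\phi_{i,t}$ over the points of the annulus with angular coordinate $t$. The boundary values are $\phi_i$, so $\partial_{f_i}[\omega] = \Flux(\phi_i)$.

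Choose a compatible almost complex structure on the fibres of $E$, and let $P$ be the bundle of unitary frames tangent to the fibres. The local groups of $E$ act freely on frames, so $P$ is a closed manifold. $U(n)$ acts on it with finite stabilizers and quotient $E$, and freely over the smooth part of $E$. Let $\sigma$ be the pullback of the fibrewise symplectic form. This satisfies (i). For (ii), first lift the vector field to $E$, using local symplectic trivializations and a partition of unity on $B$; then lift it to $P$ by means of a connection.
\end{proof}

\subsection{Flags}
The next step replaces $U(n)$ by its maximal torus $T$. On the quotient, this amounts to passing to the bundle of complete flags, which carries a symplectic form by minimal coupling \cite{gls}.

\begin{lemma} \label{th:flags}
Given a $U(n)$-family $(P,\sigma)$, there is a form $\sigma'$ which makes $P$ into a $T$-family, such that $\Rel(P,T) = \Rel(P,U(n))$.
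\end{lemma}

\begin{proof}
Write $\mathfrak{g}$ and $\mathfrak{t}$ for the Lie algebras, and $\eta_P$ for the vector field generated by $\eta \in \mathfrak{g}$. Orthogonal projection to the orbits, for an invariant metric, gives an equivariant $\mathfrak{g}$-valued one-form $A$ on $P$ with $A(\eta_P) = \eta$. Take $\xi \in \mathfrak{g}^*$ whose stabilizer is $T$, and set
\begin{equation}
\theta = \langle \xi,A \rangle, \qquad \sigma' = \sigma + c\, d\theta.
\end{equation}
The form $\theta$ is $T$-invariant, and each $\theta(\eta_P)$ is constant, so $d\theta$ is $T$-basic. Split the tangent space to a fibre as $\mathfrak{g} \oplus H$, where $H$ is the kernel of $A$. We have
\begin{equation}
\iota_{\eta_P}d\theta = L_{\eta_P}\theta = \pm\langle \xi,[\eta,A]\rangle,
\end{equation}
which vanishes on $H$. Hence the two summands are $\sigma'$-orthogonal. On $\mathfrak{g}$, $\sigma'$ is $\pm c \langle \xi,[\cdot,\cdot]\rangle$, whose kernel is $\mathfrak{t}$. On $H$, it is nondegenerate if $c>0$ is small. This proves (i).

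Let $v$ be a symplectic lift for $\sigma$. Then $L_v\sigma' = d\alpha$ with $\alpha = c\, L_v\theta$. This one-form is $T$-basic, since $v$ commutes with the $\eta_P$ and the $\theta(\eta_P)$ are constant. Hence there is a unique vertical vector field $u$, orthogonal to the $T$-orbits, with $\iota_u\sigma' = -\alpha$ along the fibres. It is $T$-invariant, and $v+u$ is a symplectic lift for $\sigma'$. This proves (ii).

Let $q: P/T \rightarrow P/U(n)$ be the projection. The class of $d\theta$ is defined on the whole of $P/T$, so Lemma \ref{th:natural} shows that $\Flux_i(P,T) = q^*\Flux_i(P,U(n))$. Finally, $q^*$ is injective on the first cohomology of the fibre. Indeed, if a $U(n)$-basic one-form is the derivative of a function, that function is $U(n)$-invariant, since the group is connected.
\end{proof}

\subsection{A local circle action}
From now on, $T$ is an arbitrary torus, and $(P,\sigma)$ a $T$-family. Let $g \in T$ be an element of finite order $p>1$ whose fixed point set $F \subset P$ is nonempty. Set $\zeta = e^{2\pi i/p}$.

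$F$ is a closed $T$-invariant submanifold. All its components have positive codimension, because $P$ is connected and the action is effective. Along $F$ we have $TP = TF \oplus N$, where $N$ is the sum of the nontrivial isotypical components for $g$. Since $\pi$ is $g$-invariant, $N$ is vertical and $\pi|F$ is a submersion. Since $\sigma$ is $g$-invariant, $N$ is $\sigma$-orthogonal to the vertical part of $TF$. The kernel of $\sigma$ lies in $TF$, so $\sigma$ is nondegenerate on $N$. Choose a $T$-invariant compatible complex structure on $N$, and take the orthogonal decomposition
\begin{equation}
N = N_1 \oplus \cdots \oplus N_{p-1}, \qquad g|N_a = \zeta^a.
\end{equation}
Let $\lambda \in U(1)$ act on $N_a$ by $\lambda^a$. This action on $N$ commutes with $T$, and $\zeta$ acts in the same way as $g$. Denote its generator, normalized to have period $2\pi$, by $R$.

\begin{lemma} \label{th:local}
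There is a neighbourhood $U$ of $F \subset P$, identified $T$-equivariantly and over $B$ with a $U(1)$-invariant star-shaped neighbourhood of the zero-section in $N$, such that $\sigma|U$ is $U(1)$-invariant. Moreover, there is a proper $(T \times U(1))$-invariant function $\mu: U \rightarrow [0,\delta)$ with
\begin{equation}
\iota_R\sigma = -d\mu, \qquad \mu^{-1}(0) = F,
\end{equation}
whose radial derivative is positive outside $F$.
\end{lemma}

\begin{proof}
The exponential maps of the fibres $P_b$, for an invariant metric, identify a neighbourhood of $F$ with a disc bundle in $N$. On that disc bundle, radial contraction gives the usual homotopy operator $K$ on fibrewise forms. If $\beta$ is closed and its pullback to $F$ is zero, then $\beta = dK\beta$. Moreover, $K\beta$ vanishes at points of $F$. Because the contraction is equivariant, $K$ commutes with $T \times U(1)$, and takes $T$-basic forms to $T$-basic forms.

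Let $\bar\sigma$ be the average of $\sigma$ over $U(1)$. It is closed and $T$-basic, and agrees with $\sigma$ at points of $F$. Near $F$, the forms $\sigma_s = (1-s)\sigma + s\bar\sigma$ therefore have the orbit directions as their kernel. Let $u_s$ be the vertical vector field, orthogonal to the orbits, such that $\iota_{u_s}\sigma_s = -K(\bar\sigma-\sigma)$. It is $T$-invariant and vanishes on $F$. Its time-one map is defined near $F$, and pulls $\bar\sigma$ back to $\sigma$. After changing our identification by that map, and shrinking the disc bundle, we may assume that $\sigma = \bar\sigma$.

Now $\iota_R\sigma$ is closed and vanishes along $F$. Set $\mu = -K(\iota_R\sigma)$. For $x = (x_1,\dots,x_{p-1})$ in a fibre of $N$, one finds that
\begin{equation}
\mu(x) = {\textstyle\frac12} \sum_a a|x_a|^2 + O(|x|^3),
\end{equation}
and that the radial derivative is $\sum_a a|x_a|^2 + O(|x|^3)$. Restrict to a small closed disc bundle, take $\delta>0$ smaller than the minimum of $\mu$ on its boundary, and let $U = \{\mu < \delta\}$.
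\end{proof}

Fix $0 < \epsilon < \epsilon' < \delta$.

\begin{lemma} \label{th:lifts}
Every vector field on $B$ has a symplectic lift which, on $\{\mu \leq \epsilon'\}$, is $U(1)$-invariant and preserves $\mu$.
\end{lemma}

\begin{proof}
Take any symplectic lift $v$. Being $g$-invariant, it is tangent to $F$. Its average $\bar{v}$ over $U(1)$ is a symplectic lift defined on $U$, which agrees with $v$ along $F$. The function $\bar{v}(\mu)$ vanishes on $F$, and its fibrewise derivative is $-L_{\bar{v}}(\iota_R\sigma) = 0$. Hence $\bar{v}(\mu) = 0$.

The difference $u = \bar{v}-v$ is vertical, and $\iota_u\sigma$ is closed, $T$-basic, and zero along $F$. Therefore $\iota_u\sigma = dh$ for the $T$-invariant function $h = K(\iota_u\sigma)$. Take a cutoff function $\kappa$ which equals $1$ on $[0,\epsilon']$ and $0$ near $\delta$. The vertical vector field $u' = \kappa(\mu)u - h\,\kappa'(\mu)R$ is $T$-invariant, compactly supported in $U$, and satisfies $\iota_{u'}\sigma = d(\kappa(\mu)h)$. Then $v+u'$ is a symplectic lift which equals $\bar{v}$ on $\{\mu \leq \epsilon'\}$.
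\end{proof}

\subsection{Cutting\label{subsec:cut}}
Consider the torus
\begin{equation}
T' = (T \times U(1))/\langle (g^{-1},\zeta) \rangle.
\end{equation}
It acts on $U$. It also contains $T$, which is the kernel of the character $\chi(t,\lambda) = \lambda^p$. Write $P^\circ = P \setminus \{\mu \leq \epsilon\}$. We will build a $T'$-family from two pieces,
\begin{equation}
\begin{aligned}
& P^{\mathit{out}} = T' \times_T P^\circ, \\
& P^{\mathit{in}} = \big\{(x,z) \in U \times \bC \,:\, \mu(x) - {\textstyle\frac{p}{2}}|z|^2 = \epsilon \big\}.
\end{aligned}
\end{equation}
The first piece carries the $T'$-basic fibrewise form whose restriction to $P^\circ$ is $\sigma$. On the second piece, $\tau \in T'$ acts by $(x,z) \mapsto (\tau x,\chi(\tau)^{-1}z)$, and we use the restriction of $\sigma + \omega_{\bC}$, where $\omega_{\bC}$ is the standard area form. Because $\mu$ has no fibrewise critical points outside $F$, $P^{\mathit{in}}$ is a manifold which submerses onto $B$, and $D = \{z = 0\} \subset P^{\mathit{in}}$ has codimension two in each fibre.

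The map
\begin{equation} \label{eq:glue}
\begin{aligned}
& T' \times_T (U \cap P^\circ) \longrightarrow P^{\mathit{in}} \setminus D, \\
& [\tau,x] \longmapsto \big(\tau x,\; \chi(\tau)^{-1}\sqrt{2(\mu(x)-\epsilon)/p}\,\big)
\end{aligned}
\end{equation}
is a $T'$-equivariant diffeomorphism over $B$. Indeed, both sides fibre equivariantly over the circle $T'/T$, and the map identifies the fibre $U \cap P^\circ$ with the slice on which $z$ is real and positive. Let $P'$ be the result of gluing our two pieces by \eqref{eq:glue}. It is a closed manifold, since it can also be obtained by joining the compact subsets $T' \times_T (P \setminus \{\mu < \epsilon'\})$ and $P^{\mathit{in}} \cap \{\mu \leq \epsilon'\}$ along their boundaries.

\begin{lemma}
$P'$ is a $T'$-family.
\end{lemma}

\begin{proof}
On $U \times \bC$, the fibrewise form $\sigma + \omega_{\bC}$ is $T'$-invariant, and its kernel is tangent to the $T$-orbits. Its contraction with the generator of $U(1)$ is $-d(\mu - \frac{p}{2}|z|^2)$, which is nowhere zero along $P^{\mathit{in}}$. Hence the kernel of its restriction to $P^{\mathit{in}}$ is the direct sum of the $T$-orbit directions and that generator. This gives (i), and finiteness of stabilizers, on $P^{\mathit{in}}$. On $P^{\mathit{out}}$, both properties are inherited from $P$. The forms on the two pieces are $T'$-basic, and agree on the slice $z>0$, because $\omega_{\bC}$ pulls back to zero there. Hence they agree on the entire overlap.

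An element of $T'$ which acts trivially must lie in $T$ and fix the nonempty open set $P^\circ$, hence is the identity. Next, $F$ has codimension at least two in each fibre, and by pushing outwards radially, one sees that
\begin{equation} \label{eq:retract}
P^\circ_b \hookrightarrow P_b \setminus F \quad \text{is a homotopy equivalence.}
\end{equation}
Therefore $P^\circ_b$ is connected. So is $P^{\mathit{out}}_b$, which is dense in $P'_b$.

Finally, take a lift $v$ as in Lemma \ref{th:lifts}. It induces a $T'$-invariant vector field on $P^{\mathit{out}}$. The vector field $(v,0)$ on $\{\mu < \epsilon'\} \times \bC$ is also $T'$-invariant, and is tangent to $P^{\mathit{in}}$. Since $v$ preserves $\mu$ there, the two vector fields agree along the slice $z>0$, hence wherever both are defined. Together they give a symplectic lift on $P'$.
\end{proof}

\begin{lemma} \label{th:same}
$\Rel(P',T') = \Rel(P,T)$.
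\end{lemma}

\begin{proof}
The space $O = P^\circ/T = P^{\mathit{out}}/T'$ is an open subset of both $P/T$ and $P'/T'$. It is a locally trivial bundle over $B$, since the flows of the lifts from Lemma \ref{th:lifts} preserve $P^\circ$. The two fibrewise forms agree on it. By Lemma \ref{th:natural}, $\Flux_i(P,T)$ and $\Flux_i(P',T')$ have the same image under the restriction maps
\begin{equation}
H^1(P_*/T) \longrightarrow H^1(O_*) \longleftarrow H^1(P'_*/T').
\end{equation}
It remains to see that both maps are injective. Every loop in $P_*$ can be moved off $F$, and then into $P^\circ_*$ by \eqref{eq:retract}. Hence, a closed basic one-form which is exact on $P^\circ_*$ is exact on $P_*$, and its primitive is automatically invariant. The same argument works for $P^{\mathit{out}}_* = P'_* \setminus D$.
\end{proof}

\begin{lemma} \label{th:smaller}
Let $m$ be the largest order of a stabilizer in $P$. The stabilizer of any point of $P'$ either has order less than $m$, or else is the stabilizer of a point of $P$ which is not fixed by $g$.
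\end{lemma}

\begin{proof}
The stabilizer of $[\tau,x] \in P^{\mathit{out}}$ is that of $x$ in $T$, and $x \notin F$. Now take $(x,0) \in D$. Then $x$ is a nonzero vector in the fibre of $N$ over some $y \in F$. Pick $a$ such that $x_a \neq 0$. If $(t,\lambda) \in T \times U(1)$ fixes $x$, then $t$ fixes $y$, which leaves at most $m$ possibilities for $t$. For each of those, the equation $\lambda^a t x_a = x_a$ has at most $a$ solutions. After dividing by the subgroup generated by $(g^{-1},\zeta)$, we see that the stabilizer in $T'$ has order at most $ma/p < m$.
\end{proof}

\subsection{Discreteness}
We can now put the pieces together.

\begin{theorem} \label{th:orbifold}
For every closed symplectic orbifold $X$, $\Gamma(X) \subset H^1(X;\bR)$ is discrete.
\end{theorem}

\begin{proof}
We may assume that $X$ is connected. By Lemmas \ref{th:fg} and \ref{th:criterion}, we have to show that the space of relations between the fluxes of any $k$ symplectic loops is rational. By Lemmas \ref{th:frames} and \ref{th:flags}, that space is $\Rel(P,T)$ for some torus $T$ and $T$-family $P$.

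Associate to such a family the pair $(m,l)$, where $m$ is the largest order of a stabilizer, and $l$ is the number of subgroups of order $m$ which occur as stabilizers. Both are finite, as $P$ is compact. If $m>1$, pick a stabilizer of order $m$ and an element $g \neq 1$ of it, and form $(P',T')$. By Lemma \ref{th:smaller}, no new stabilizers of order $\geq m$ appear, and the chosen one disappears. Hence $(m,l)$ decreases lexicographically. After finitely many steps, we arrive at a free action. The space of relations has not changed, by Lemma \ref{th:same}, and it is rational by Lemma \ref{th:free}.
\end{proof}

\begin{addendum} \label{th:rigidity}
Let $\phi$ be a symplectic loop on a closed symplectic orbifold $X$, with $\Flux(\phi) = 0$. Then $\phi^*a = 1 \times a \in H^*(S^1 \times X)$ for all $a \in H^*(X)$.
\end{addendum}

\begin{proof}
For closed manifolds, a loop with zero flux is homotopic to a Hamiltonian one, and the statement is the rigidity theorem of \cite{lmp99,mcduff00}. In general, assume that $X$ is connected and run the previous proof with $k = 1$. The last family has smooth quotient and zero flux, so $\partial_{f_1}$ vanishes on the entire cohomology of its fibre. In view of Lemma \ref{th:natural}, it is enough to find, for each step, a map over $B$ from the new quotient to the old one which induces an injection on the cohomology of the fibres.

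For the flag bundle, this is the projection $q$, by the Leray-Hirsch theorem. For a cut, note that $P'/T'$ is obtained from $(P \setminus \{\mu < \epsilon\})/T$ by collapsing the $U(1)$-orbits in the boundary. Take $\nu: [\epsilon,\delta) \rightarrow [0,1]$ with $\nu(\epsilon) = 0$ and $\nu = 1$ near $\delta$. The radial map $x \mapsto \nu(\mu(x))x$, extended by the identity outside $U$, descends to a map $P'/T' \rightarrow P/T$. On the fibres, this is a degree one map between closed oriented orbifolds, so it induces an injection by Poincar\'e duality.
\end{proof}

\section{Punctures\label{sec:punctures}}

In the previous section, it was essential that the singular set could be replaced by something smooth and compact. We now turn to situations where no such replacement exists. Throughout, $X$ is a closed simply-connected symplectic manifold of dimension $2n \geq 4$, and
\begin{equation}
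\Lambda_X = \{ \omega(A) \,:\, A \in H_2(X;\bZ),\; c_1(A) = 0 \} \subset \bR.
\end{equation}

\subsection{Moving a ball}
Take two distinct points $x_0,x_1 \in X$, and a path $\gamma$ from $x_0$ to $x_1$. Integration along $\gamma$ identifies $H^1_c(X \setminus \{x_0,x_1\})$ with $\bR$.

\begin{lemma} \label{th:chern}
For a compactly supported symplectic loop on any symplectic manifold, $c_1$ vanishes on the traces which appear in \eqref{eq:trace}.
\end{lemma}

\begin{proof}
Choose a symplectic trivialization of the tangent bundle along the path, and transport it by $D\phi_t$. This trivializes the tangent bundle over the trace. If the path has endpoints, $D\phi_t$ is the identity there, so the trivialization descends to the sphere.
\end{proof}

\begin{proposition} \label{th:two-points}
$\Gamma_c(X \setminus \{x_0,x_1\}) = \Lambda_X$.
\end{proposition}

\begin{proof}
One inclusion follows from \eqref{eq:trace} and Lemma \ref{th:chern}. For the other, take $A \in H_2(X;\bZ) = \pi_2(X)$ with $c_1(A) = 0$. By general position, it is represented by a smooth map $w: [0,1]^2 \rightarrow X \setminus \{x_0\}$ which equals $x_1$ near the boundary of the square. Since $c_1(A) = 0$, $w^*TX$ has a symplectic frame which is constant near the boundary.

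Fix a Riemannian metric. A symplectic frame at a point then determines a germ of Darboux chart: take the exponential map, and correct it by Moser's argument, using the radial primitive. This depends smoothly on the frame. Hence, for small $\rho$ we get a smooth family of symplectic embeddings of the closed ball,
\begin{equation}
e_{s,t}: B^{2n}(\rho) \longrightarrow X \setminus \{x_0\}, \qquad e_{s,t}(0) = w(s,t),
\end{equation}
which equals a fixed embedding $e$ near the boundary of the square.

The vector field $\partial_se_{s,t} \circ e_{s,t}^{-1}$ is symplectic, hence is generated by a function on the image of $e_{s,t}$, which we normalize to be zero at $w(s,t)$. Multiply that function by a fixed cutoff function on the ball, equal to $1$ on $B^{2n}(\rho/2)$, and extend it by zero. For each $t$, integrate the resulting Hamiltonian vector fields in $s$-direction, starting with the identity. This gives symplectic automorphisms $\psi_{s,t}$ of $X$ such that
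\begin{equation}
\psi_{s,t} \circ e = e_{s,t} \quad \text{on } B^{2n}(\rho/2).
\end{equation}
All of them are the identity on a fixed neighbourhood of $x_0$, and $\psi_{s,t} = \id$ if $t$ is close to $0$ or $1$. Since $e_{1,t} = e$, the maps $\phi_t = \psi_{1,t}$ form a symplectic loop which is the identity near both $x_0$ and $x_1$.

Apply Stokes' theorem to the cube $(r,s,t) \mapsto \psi_{s,t}(\gamma(r))$. The face $r = 0$ is constant, and the faces $s = 0$, $t = 0$, $t = 1$ factor through $\gamma$. The face $r = 1$ is $w$, and the face $s = 1$ is the trace of $\gamma$. Therefore $\Flux(\phi) = \pm\omega(A)$.
\end{proof}

\begin{lemma} \label{th:all-groups}
For each $n \geq 2$, every finitely generated subgroup $\Lambda \subset \bR$ is of the form $\Lambda_X$.
\end{lemma}

\begin{proof}
For $\Lambda = 0$, take $X = \bC P^n$. Otherwise, choose positive generators $\lambda_1,\dots,\lambda_k$. Let $X$ be the blowup of $\bC P^n$ at $k+1$ points. Write $L$ for the class of a line, and $E_0,\dots,E_k$ for the classes of lines in the exceptional divisors. Then $c_1(L) = n+1$ and $c_1(E_i) = n-1$. If $a/b = (n-1)/(n+1)$ in lowest terms, the kernel of $c_1$ is generated by $aL - bE_0$ and the $E_i-E_0$. For any sufficiently large integer $j$, there is a blowup form with
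\begin{equation}
\omega(E_0) = 1, \quad \omega(E_i) = 1+\lambda_i, \quad \omega(L) = (b+j\lambda_1)/a.
\end{equation}
Its values on our generators are $j\lambda_1$ and the $\lambda_i$.
\end{proof}

\subsection{Connected boundary}
So far, the flux has been measured between two different ends, and it disappears in ordinary cohomology. We can remove that feature by joining the ends. For the contact version of the statement, we need the following result of Eliashberg and Murphy.

\begin{theorem}[{\cite[Theorem 1.1]{em}}] \label{th:em}
Let $C$ be a connected cobordism of dimension $2n \geq 6$ between nonempty cooriented contact manifolds $\partial_\pm C$, with $\partial_-C$ overtwisted. Suppose that $C$ carries a nondegenerate two-form which, near $\partial_\pm C$, is that of the symplectization. Then $C$ has a Liouville form which induces the given contact structures, and whose Liouville vector field points inwards along $\partial_-C$ and outwards along $\partial_+C$.
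\end{theorem}

\begin{theorem} \label{th:boundary}
Let $n \geq 2$, and let $\Lambda \subset \bR$ be a finitely generated subgroup. There is a compact connected symplectic $2n$-manifold $W$ with $\partial W \cong S^{2n-1}$, whose interior $M$ satisfies
\begin{equation}
H^1_c(M) \cong H^1(M) \cong \bR, \qquad \Gamma_c(M) = \Lambda.
\end{equation}
If $n \geq 3$, one can take $\partial W$ to be concave of contact type.
\end{theorem}

\begin{proof}
Take $X$ with $\Lambda_X = \Lambda$, and finitely many loops as in Proposition \ref{th:two-points} whose fluxes generate $\Lambda$. Choose disjoint closed Darboux balls around $x_0$ and $x_1$ which avoid the supports of those loops. Let $W_0$ be the complement of their interiors.

Take smaller concentric balls $\Delta_0,\Delta_1$, and let $W_1 \supset W_0$ be the complement of their interiors. Choose an embedded arc in $X$ which starts on $\partial\Delta_0$, heading transversally into $\Delta_0$, and ends on $\partial\Delta_1$, arriving transversally from inside $\Delta_1$. Thicken it to an embedding of $[0,1] \times D^{2n-1}$ which maps the two end discs to $\partial\Delta_0$ and $\partial\Delta_1$. Attach $[0,1] \times D^{2n-1}$ to $W_1$ as an abstract one-handle along those discs, ignoring its other intersections with $W_1$, and round the corners. The resulting manifold $W$ comes with a codimension zero immersion into $X$, and we pull back the symplectic form.

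$\partial W$ is the connected sum of two spheres, and $W$ is homotopy equivalent to $W_0 \vee S^1$. Therefore $H^1_c(M) \cong H^1(M) \cong \bR$. The last isomorphism is integration over a closed path which crosses $W_0$ once, and returns through the handle. Our chosen loops extend to $M$ by the identity, and their flux over this path is the same as before. Hence $\Gamma_c(M) \supset \Lambda$. On the other hand, the inclusions induce isomorphisms
\begin{equation}
H_2(W;\bZ) \cong H_2(W_0;\bZ) \cong H_2(X;\bZ),
\end{equation}
which respect $\omega$ and $c_1$. So $\Gamma_c(M) \subset \Lambda$, by \eqref{eq:trace} and Lemma \ref{th:chern}. Note that this computation applies to any symplectic form on $W$ which agrees with the given one on $W_0$.

Suppose now that $n \geq 3$. The closure $C$ of $W \setminus W_0$ is a connected cobordism from $\partial_-C = \partial W$ to the two standard contact spheres $\partial_+C = \partial W_0$. By \cite{bem}, the almost contact structure which $\omega$ induces on $\partial_-C$ is homotopic to an overtwisted contact structure. Insert such a homotopy in a collar, and apply Theorem \ref{th:em}. After adding part of the symplectization at $\partial_+C$, we may assume that the resulting Liouville form restricts on both spheres to the same constant multiple of the standard contact form. Divide by that constant, and glue the cobordism back to $W_0$. This gives a symplectic form on $W$ which is unchanged on $W_0$, and has concave boundary.
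\end{proof}

In the concave case, one can attach the negative half of the symplectization of $\partial W$, and add a point at infinity. The outcome is a closed manifold with a single conical singularity. The computation above shows that its smooth part still has flux group $\Lambda$.

\begin{remark}
If $\Lambda$ is dense, $W$ can't be symplectically embedded into a closed symplectic manifold $Y$ of the same dimension. Indeed, since $\partial W$ is connected, $H^1_c(M) \rightarrow H^1(Y)$ would be injective, and it would map $\Gamma_c(M)$ into the discrete group $\Gamma(Y)$. The first version of $W$ constructed above does nevertheless immerse into $X$.
\end{remark}

\subsection{The Hamiltonian group}
Write $\Symp_{c,0}(M)$ for the group of endpoints of compactly supported symplectic isotopies, and $\Ham_c(M)$ for the subgroup obtained from compactly supported Hamiltonian functions. We give both the topology induced from the group of compactly supported diffeomorphisms. The endpoint of an isotopy lies in $\Ham_c(M)$ if and only if the flux of that isotopy lies in $\Gamma_c(M)$ (see \cite{banyaga} or \cite[Section 10.2]{ms}).

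\begin{corollary} \label{th:not-closed}
Take $M$ as in Theorem \ref{th:boundary}, with $\Lambda$ dense. Then $\Ham_c(M)$ is a proper dense subgroup of $\Symp_{c,0}(M)$, and it is not locally connected.
\end{corollary}

\begin{proof}
Let $(\theta_s)$ be the flow of a compactly supported symplectic vector field with class $1 \in \bR \cong H^1_c(M)$. If $\psi$ is the endpoint of an isotopy with flux $a$, then $\psi\theta_s$ is Hamiltonian exactly when $a+s \in \Lambda$. This holds for arbitrarily small $s$, but not for all $s$, which proves the first statement.

Let $\gamma$ be the closed path used to identify $H^1(M)$ with $\bR$. For $\psi$ in a small neighbourhood $\mathcal{U}$ of the identity, let $A(\psi)$ be the symplectic area of the cylinder formed by the short geodesics from $\gamma(r)$ to $\psi(\gamma(r))$. This is a continuous function on $\mathcal{U}$, and $A(\theta_s) = s$ for small $s$. If $\psi$ is Hamiltonian, $\gamma$ sweeps out zero area under a Hamiltonian isotopy leading to $\psi$, so $A(\psi)$ is a period of $\omega$. The periods form a countable set, hence $A$ is constant on connected subsets of $\mathcal{U} \cap \Ham_c(M)$. But every neighbourhood of the identity in $\Ham_c(M)$ contains some $\theta_s$ with $s \neq 0$ small, so none contained in $\mathcal{U}$ is connected.
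\end{proof}

\end{document}
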